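\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cj}[1]{\overline{#1}}

\title[Polynomials orthogonal over an analytic curve]{A short proof of the expansion for polynomials orthogonal over an analytic Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mi\~na-D\'{\i}az proved that a polynomial of large degree, orthogonal over an analytic Jordan curve with respect to a positive analytic weight, is represented throughout the plane by series of iterated integral transforms. We derive this expansion, its companion, and both formulas for the leading coefficient from one identity: the complex conjugate of the jump relation for the function of the second kind. The tools are Cauchy's formula and a geometric series. A separate argument shows that the expansions hold in every degree.
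\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Polynomials orthogonal over a closed curve go back to Szeg\H{o} \cite{Szego1}, and their early theory is surveyed in \cite{Suetin}. Their behavior outside the curve is classical. To describe them inside, where their zeros gather, one needs a finer representation.

Let $L_1$ be an analytic Jordan curve and $h$ a positive analytic weight on $L_1$. Put
\[
\langle f,g\rangle:=\frac{1}{2\pi}\oint_{L_1}f\,\cj{g}\,h\,|dz|,\qquad \|f\|^2:=\langle f,f\rangle .
\]
We write $P_n$ for the monic orthogonal polynomial of degree $n$, and $\gamma_n:=\|P_n\|^{-1}$ for the leading coefficient of the orthonormal one.

For the unit circle, Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff \cite{MMS} expanded $P_n$ in series of iterated Cauchy transforms, by a steepest descent analysis of a matrix Riemann--Hilbert problem. Mi\~na-D\'{\i}az \cite{MD} extended the expansion to every analytic curve. He deduced from it Szeg\H{o}'s exterior asymptotic formula, an integral representation inside $L_1$, and precise asymptotics for weights with algebraic singularities. An analogue for area measure is given in \cite{DMD}.

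The proof in \cite{MD}, the only one we know for a general curve, is a verification. It estimates the terms of the series, shows that three piecewise defined sums continue one another, and concludes from Liouville's theorem that they form a polynomial. It then computes the moments of the even and of the odd terms by separate Laurent expansions. The companion expansion calls for a second pass through these steps.

Here we start from $P_n$ itself, so that nothing has to be glued together, recognized as a polynomial, or tested for orthogonality. Orthogonality is used once, to see that the Cauchy transform of $\cj{P_n}\,h\,|dz|$ vanishes to order $n+1$ at infinity. Conjugating the jump relation of this transform splits $P_n$ into two terms, and these turn out to be the sums of the two series. The statements are in Subsection \ref{sub2} and the proofs in Section \ref{sec2}.

\subsection{Preliminaries}

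We keep the notation of \cite{MD}. Let $\mathbb{T}_t$, $\mathbb{D}_t$, $\mathbb{E}_t$ be the sets $|w|=t$, $|w|<t$, $t<|w|\le\infty$. A function is analytic on a closed set if it is analytic near that set. All contours are positively oriented.

Let $\psi$ map $\mathbb{E}_1$ conformally onto the exterior of $L_1$, with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$. Let $\widehat\rho\in[0,1)$ be the least number such that $\psi$ continues univalently to $\mathbb{E}_{\widehat\rho}$, and put $\phi:=\psi^{-1}$. For $t\ge\widehat\rho$ let
\[
\Omega_t:=\psi(\mathbb{E}_t),\qquad L_t:=\partial\Omega_t,\qquad G_t:=\mathbb{C}\setminus\cj{\Omega}_t,
\]
and read $G_{1/0}$ as $\mathbb{C}$.

The Szeg\H{o} functions $\Delta_e$ and $\Delta_i$ of $h$ (see \cite[Ch.~X]{Szego}) are analytic and zero-free on $\cj\Omega_1$ and $\cj G_1$, respectively, and satisfy
\[
|\Delta_e|^{-2}=|\Delta_i|^2=h\quad\text{on }L_1,\qquad \Delta_e(\infty)>0 .
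\]
Let $\rho\in[\widehat\rho,1)$ be the least number such that $\Delta_e$ continues analytically to $\Omega_\rho$. Choose a conformal map $\varphi$ of $G_1$ onto $\mathbb{D}_1$ whose zero is not in $\Omega_{\widehat\rho}$. With $z^*:=\psi\bigl(1/\cj{\phi(z)}\bigr)$, the reflection formulas
\[
\varphi(z)=1/\cj{\varphi(z^*)},\qquad 1/\Delta_i(z)=\Delta_e(z)\,\cj{\Delta_e(z^*)\Delta_i(z^*)}
\]
continue $\varphi$ univalently, and $1/\Delta_i$ analytically, to $G_{1/\rho}$. Fix a branch of $\sqrt{\varphi'}$, take $\sqrt{\phi'}$ positive at $\infty$, and set
\[
W(\zeta,z):=\frac{\sqrt{\varphi'(z)}\sqrt{\varphi'(\zeta)}}{\varphi(\zeta)-\varphi(z)},\qquad \zeta,z\in G_{1/\rho}.
\]

\subsection{The expansions}\label{sub2}

Fix $r\in(\rho,1)$ and an integer $n\ge0$, and abbreviate
\[
E:=\Delta_e\sqrt{\phi'}\,\phi^n,\qquad \kappa:=\Delta_e(\infty)[\phi'(\infty)]^{n+1/2},\qquad Q:=\kappa P_n .
\]
Thus $Q/E$ is analytic on $\cj\Omega_1$ and equals $1$ at $\infty$. For $f$ continuous on $L_r$ and $g$ continuous on $L_{1/r}$, define
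\begin{align*}
Af(z)&:=-\frac{1}{2\pi i}\oint_{L_r}f(\zeta)E(\zeta)\Delta_i(\zeta)W(\zeta,z)\,d\zeta, && z\in G_{1/\rho}\setminus L_r,\\
Bg(z)&:=\frac{1}{2\pi i}\oint_{L_{1/r}}\frac{g(\zeta)}{E(\zeta)\Delta_i(\zeta)}\,\frac{\phi'(\zeta)\,d\zeta}{\phi(\zeta)-\phi(z)}, && z\in\Omega_\rho\setminus L_{1/r}.
\end{align*}
Let $\beta(g)$ be the second integral with $\phi(z)$ replaced by $0$, and put $\widetilde Bg:=Bg-\beta(g)$. The kernel of $\widetilde B$ is that of $B$ multiplied by $\phi(z)/\phi(\zeta)$. The two sequences of transforms in \cite{MD} are
\begin{alignat*}{3}
f_n^{(0)}&:=1,\qquad & f_n^{(2k+1)}&:=Af_n^{(2k)},\qquad & f_n^{(2k+2)}&:=Bf_n^{(2k+1)},\\
g_n^{(0)}&:=1, & g_n^{(2k+1)}&:=Ag_n^{(2k)}, & g_n^{(2k+2)}&:=\widetilde Bg_n^{(2k+1)},
\end{alignat*}
and the condition imposed there on the degree is
\begin{equation}\label{large}
\frac{\Lambda_r\Lambda_r'M_r\,r^{2n}}{1/r-r}<1,
\end{equation}
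where
\[
\Lambda_r:=\max_{L_r}\left|\frac{\Delta_e\Delta_i}{\sqrt{\phi'}}\right|,\qquad
\Lambda'_r:=\max_{L_{1/r}}\left|\sqrt{\phi'}\,\Delta_e\Delta_i\right|^{-1},\qquad
M_r:=\max_{L_r\times L_{1/r}}|W| .
\]
The next two statements are Theorems 1.1 and 1.2 of \cite{MD}.

\begin{theorem}\label{thm1}
Suppose that \eqref{large} holds. Then the series
\[
\mathcal{E}:=\sum_{k=0}^\infty f_n^{(2k)},\qquad \mathcal{I}:=\sum_{k=0}^\infty f_n^{(2k+1)}
\]
converge absolutely and locally uniformly on $\Omega_\rho\setminus L_{1/r}$ and $G_{1/\rho}\setminus L_r$, respectively, and
\begin{equation}\label{main}
\kappa P_n=\begin{cases}
E\,\mathcal{E}&\text{in }\Omega_{1/r},\\
E\,\mathcal{E}-\mathcal{I}/\Delta_i&\text{in }\Omega_r\cap G_{1/r},\\
-\mathcal{I}/\Delta_i&\text{in }G_r.
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{lead}
\gamma_n^{-2}=\kappa^{-2}\Bigl(1+\sum_{k=0}^\infty\beta\bigl(f_n^{(2k+1)}\bigr)\Bigr).
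\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that \eqref{large} holds. If the $f_n^{(k)}$ are replaced by the $g_n^{(k)}$, the two series converge in the same manner, and \eqref{main} holds with $\gamma_n^2P_n/\kappa$ on the left. In particular, $\gamma_n^2=\kappa^2\sum_{k\ge0}g_n^{(2k)}(\infty)$.
\end{theorem}

We add a complement, which plays no part in the proofs of these two theorems.

\begin{theorem}\label{thm3}
Theorems \ref{thm1} and \ref{thm2} hold for every $n\ge0$ and every $r\in(\rho,1)$, whether or not \eqref{large} is satisfied.
\end{theorem}

\begin{remark}
Several ingredients have precedents. The Cauchy transform of an orthogonal polynomial is part of the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}, and that of its conjugate is used for planar weights in \cite{IT} and \cite{Hed}. On the circle, a two-term formula for $P_n$ is due to Geronimo and Case \cite{GC} (see the discussion in \cite[Sec.~2]{MMS}), and the Riemann--Hilbert analysis ends in integral equations that are solved by Neumann series \cite{MMS,MF}. Identity \eqref{split} below yields such equations directly, on any analytic curve. The norm bounds in Step 3 are the one-step case of the estimates in \cite{MD}. Finally, for symmetric weights on the circle, Inoue and Kasahara \cite{IK} obtained series valid in all degrees by alternating projections, and the proof of Theorem \ref{thm3} borrows that point of view.
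\end{remark}

\section{Proofs}\label{sec2}

Put $D:=\sqrt{\varphi'}/\Delta_i$. This function is analytic on $G_{1/\rho}$ and zero-free on $\cj G_1$. On $L_1$ we have $h|E|^2=|\phi'|$ and $h|D|^2=|\varphi'|$, and both $\phi$ and $\varphi$ run once around $\mathbb{T}_1$ in the positive sense. Hence
\begin{equation}\label{omega}
i\,h\,|dz|=\omega\,dz\quad\text{on }L_1,\qquad\text{where}\quad
\omega:=\frac{\phi'}{\phi\,|E|^2}=\frac{\varphi'}{\varphi\,|D|^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: splitting $Q$.} The function of the second kind is
\[
C(z):=\frac{1}{2\pi}\oint_{L_1}\frac{\cj{Q(\zeta)}\,h(\zeta)\,|d\zeta|}{z-\zeta}
=\frac{1}{2\pi i}\oint_{L_1}\frac{\cj{Q(\zeta)}\,\omega(\zeta)\,d\zeta}{z-\zeta}.
\]
By orthogonality, $C(z)=\kappa^{-1}\|Q\|^2z^{-n-1}+O(z^{-n-2})$ at $\infty$. The density $\cj Q\omega$ is real-analytic on $L_1$, so it extends analytically to a thin band about $L_1$. By Cauchy's formula in that band, the exterior and interior branches $C_e$ and $C_i$ of $C$ continue across $L_1$, and $\cj Q\omega=C_e-C_i$ there. Divide this relation by $\omega$, using the first expression in \eqref{omega} for $C_e$ and the second for $C_i$:
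\[
\cj Q=\cj E\,a-\cj D\,b\quad\text{on }L_1,\qquad
a:=\frac{\phi EC_e}{\phi'},\qquad b:=\frac{\varphi DC_i}{\varphi'}.
\]
Here $a$ is analytic on $\cj\Omega_1$ with $a(\infty)=\|Q\|^2$, and $b/\varphi$ is analytic on $\cj G_1$. So $a=\sum_{j\ge0}a_j\phi^{-j}$ and $b=\sum_{j\ge1}b_j\varphi^{j}$. Since $|\phi|=|\varphi|=1$ on $L_1$, conjugation gives
\begin{equation}\label{split}
Q=E\,U(\phi)-D\,V(\varphi)\quad\text{on }L_1,
\end{equation}
where $U(w):=\sum\cj{a_j}\,w^j$ is analytic on $\cj{\mathbb{D}}_1$ with $U(0)=\|Q\|^2$, and $V(w):=\sum\cj{b_j}\,w^{-j}$ is analytic on $\cj{\mathbb{E}}_1$ with $V(\infty)=0$.

\emph{Step 2: Cauchy's formula.} Let $u:=U(\phi)$ on $\cj G_1\cap\Omega_\rho$ and $v:=\sqrt{\varphi'}\,V(\varphi)$ on $\cj\Omega_1\cap G_{1/\rho}$. We may move the contours of $Au$ and $Bv$ to $L_1$, provided that $z$ is not in the closed band swept out. For such $z$,
\begin{equation}\label{moved}
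Au(z)=-\frac{\sqrt{\varphi'(z)}}{2\pi i}\oint_{L_1}\frac{E\,U(\phi)}{D}\,\frac{d\varphi}{\varphi-\varphi(z)},\qquad
Bv(z)=\frac{1}{2\pi i}\oint_{L_1}\frac{D\,V(\varphi)}{E}\,\frac{d\phi}{\phi-\phi(z)}.
\end{equation}
These are Cauchy integrals over $\mathbb{T}_1$ in the variables $\varphi$ and $\phi$. By \eqref{split}, their densities are
\[
-\frac{E\,U(\phi)}{D}=\Bigl(-\frac QD\Bigr)-V(\varphi),\qquad
\frac{D\,V(\varphi)}{E}=\bigl(U(\phi)-1\bigr)-\Bigl(\frac QE-1\Bigr).
\]
In its own variable, each density has the form $k_+-k_-$, with $k_+$ analytic on $\cj{\mathbb{D}}_1$, $k_-$ analytic on $\cj{\mathbb{E}}_1$, and $k_-(\infty)=0$. Its Cauchy integral is therefore $k_+$ in $\mathbb{D}_1$ and $k_-$ in $\mathbb{E}_1$. Thus
\begin{equation}\label{system}
Au=\begin{cases}-\Delta_iQ&\text{in }G_r,\\ v&\text{in }\Omega_1\cap G_{1/\rho},\end{cases}
\qquad\quad
1+Bv=\begin{cases}u&\text{in }G_1\cap\Omega_\rho,\\ Q/E&\text{in }\Omega_{1/r},\end{cases}
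\end{equation}
and the value of the second Cauchy integral at the origin gives
\begin{equation}\label{norm}
1+\beta(v)=U(0)=\|Q\|^2=\kappa^2\gamma_n^{-2}.
\end{equation}
It follows that
\begin{equation}\label{closed}
\text{\eqref{main} holds with $1+Bv$ in place of $\mathcal{E}$ and $Au$ in place of $\mathcal{I}$.}
\end{equation}
Indeed, the first and third lines are contained in \eqref{system}. The second holds on $L_1$ by \eqref{split}, \eqref{system} and continuity, and hence throughout $\Omega_r\cap G_{1/r}$ by the identity theorem.

\emph{Step 3: the geometric series.} By \eqref{system}, $v=Au$ on $L_{1/r}$ and $u=1+BAu$ on $L_r$. Regard $A$ and $B$ as operators between the spaces of continuous functions on these two curves, with the maximum norm. Since $\oint_{L_t}|d\phi|=2\pi t$, their norms are at most
\[
\Lambda_rM_r\,r^{n+1}\qquad\text{and}\qquad \frac{\Lambda'_r\,r^{n-1}}{1/r-r},
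\]
respectively. So \eqref{large} makes $BA$ a strict contraction, and
\[
u=\sum_{k=0}^\infty(BA)^k1=\sum_{k=0}^\infty f_n^{(2k)}\quad\text{on }L_r,\qquad
\sum_{k=0}^\infty\max_{L_r}\bigl|f_n^{(2k)}\bigr|<\infty .
\]
The kernels are bounded when $z$ stays in a compact set off the contour, so we may apply $A$, and then $B$ and $\beta$, term by term. We obtain $Au=\mathcal{I}$ and $1+Bv=\mathcal{E}$, with the stated convergence, as well as $\beta(v)=\sum_k\beta(f_n^{(2k+1)})$. Now \eqref{closed} is \eqref{main}, and \eqref{norm} is \eqref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N:=\kappa^2\gamma_n^{-2}$. By \eqref{norm}, $1+Bv=N+\widetilde Bv$, so $u=N+\widetilde BAu$ on $L_r$. The bound for $B$ in Step 3 also holds for $\widetilde B$, because $|\phi(z)/\phi(\zeta)|=r^2$ for $z\in L_r$ and $\zeta\in L_{1/r}$. Summing the geometric series, we get
\[
Au=N\sum_{k=0}^\infty g_n^{(2k+1)},\qquad 1+Bv=N\sum_{k=0}^\infty g_n^{(2k)} .
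\]
Insert these in \eqref{closed} and divide by $N$. Since $Bv(\infty)=0$, the second equality at $z=\infty$ is the formula for $\gamma_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Condition \eqref{large} served only to sum the powers of $BA$ and $\widetilde BA$ in norm. It is therefore enough to show that these operators on the continuous functions on $L_r$ have spectral radius less than $1$. Both have continuous kernels and so are compact. Hence we need only exclude eigenvalues $\lambda$ with $|\lambda|\ge1$.

Suppose that $BAf=\lambda f$ on $L_r$, with $|\lambda|\ge 1$. By the form of the kernels, $f=U_1(\phi)$ on $L_r$ with $U_1$ analytic on $\cj{\mathbb{D}}_1$, and $Af=\sqrt{\varphi'}\,V_1(\varphi)$ on $\cj\Omega_1\cap G_{1/\rho}$ with $V_1$ analytic on $\cj{\mathbb{E}}_1$ and $V_1(\infty)=0$. Put $x:=E\,U_1(\phi)$ and $y:=D\,V_1(\varphi)$ on $L_1$. By \eqref{omega}, both $\{D\varphi^m\}_{m\in\mathbb{Z}}$ and $\{E\phi^m\}_{m\in\mathbb{Z}}$ are orthonormal bases of $L^2(h\,|dz|/2\pi)$.

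Move the contours to $L_1$ as in \eqref{moved}. The first integral says that $y$ is the part with $m<0$ of the expansion of $x$ in the first basis. The second says that $\lambda x$ is the part with $m\ge0$ of the expansion of $y$ in the second basis. For $\widetilde B$ the argument is the same, with $m\ge1$ in place of $m\ge0$. In either case,
\[
|\lambda|\,\|x\|\le\|y\|\le\|x\|,\qquad \|x-y\|^2=\|x\|^2-\|y\|^2,
\]
so $x=y$. By \eqref{omega}, $\omega\cj x=\omega\cj y$ reads
\[
\frac{\phi'}{\phi E}\,\cj{U_1(\phi)}=\frac{\varphi'}{\varphi D}\,\cj{V_1(\varphi)}\quad\text{on }L_1 .
\]
On $L_1$, $\cj{U_1(\phi)}$ is a power series in $1/\phi$, and $\cj{V_1(\varphi)}$ is a power series in $\varphi$ without constant term. So the left side extends analytically to $\cj\Omega_1$ and vanishes at $\infty$, while the right side extends analytically to $\cj G_1$. By Liouville's theorem both are zero, and therefore $f=0$.
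\end{proof}

\end{document}
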